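# Bounds on the velocity of vacuum bubbles at finite mean free path

Claude

*Autonomous unpublished manuscript*

**Abstract.** The terminal velocity of a bubble wall is usually bracketed between its values for a fluid in local thermal equilibrium and for particles that cross the wall ballistically. We show that the ballistic value is not a lower bound, and we derive bounds that replace it at any mean free path. The nonlinear Boltzmann equation implies an inequality for the pressure on the wall in which collisions enter through one dimensionless number, controlled by the ratio $\kappa$ of the fastest to the slowest relaxation rate. For slow walls in a thermal bath, the friction is at most $\sqrt\kappa$ times the ballistic one, and this factor is optimal. For slow walls in a self-interacting fluid, we obtain the matching inequality $(T_+-T_-)/T_+\le\sqrt\kappa\,(v_--v_+)$ for every monotonic wall profile. Even with a single relaxation time, the ballistic prescription overestimates the velocity of a slow, thin wall by at least a factor of two in the limit of heavy particles. Slow number-changing reactions make the discrepancy arbitrarily large.

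## 1 Introduction

A first-order phase transition in the early Universe proceeds through the growth of bubbles of the true vacuum. Particles that gain mass on entering a bubble resist this growth, and the wall may settle at a terminal velocity $v_w$. This velocity affects both the gravitational-wave signal of the transition [1] and the baryon asymmetry it can produce [2]. Computing it requires solving Boltzmann equations across the wall [3, 4], so simpler limits are in wide use.

In local thermal equilibrium (LTE), entropy conservation fixes $v_w$ [5]. In the ballistic approximation, thermal particles cross the wall or reflect from it without colliding [6, 7]. Krajewski et al. [8] compared the two prescriptions, with the fluid in equilibrium away from the wall, and found numerically that ballistic walls are slightly slower. Ai, Laurent and van de Vis [9] proposed that the two velocities are upper and lower bounds, independent of the collision terms. They supported the lower bound with an argument in the linearized Boltzmann equation, and identified the ballistic approximation with the limit of vanishing collision rates. Recent work builds on this picture [10, 11]. In particular, Ref. [10] interpolates between a near-LTE entropy production and the ballistic one, which is expected there to be maximal.

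The ballistic prescription assumes that particles approaching the wall are thermal. However, a particle that has met the wall can scatter and return to it. Lowering all rates moves this scattering further from the wall without making it less likely. The friction therefore depends on ratios of rates, however weak the interactions are. We show that this invalidates the ballistic bound. We replace it by Eq. (3.2), which holds at any velocity, and by the closed forms (3.6) and (3.13) for slow walls.

Related mechanisms are known from impurity drag on grain boundaries [12], particle diffusion ahead of electroweak walls [3], dark matter filtering [13] and kinetic layers in evaporation [14]. We borrow three tools: the logarithmic-mean form of the collision term (see [15]), an operator-angle inequality of Kantorovich type [16], and the variational method of kinetic theory [17, 18]. We derive each in the form needed.

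Sec. 2 sets up the kinetic problem and Sec. 3 derives upper bounds on the friction. Sec. 4 gives lower bounds and compares them with the ballistic prescription. Sec. 5 concludes. All results are analytic, and natural units are used throughout.

## 2 Theoretical considerations

### 2.1 Kinetic equation

We work in the frame of a planar, stationary wall, with the true vacuum at $z\to-\infty$. Subscripts $\pm$ refer to $z\to\pm\infty$. Each mass $m(z)$ is non-increasing in $z$, with an otherwise arbitrary profile. We write $\int_k$ for $\int d^3k/(2\pi)^3$ summed over species and internal states. The distributions obey

$$
Af=C,\qquad A=v_z\partial_z+F\partial_{k_z},\qquad v_z=\frac{k_z}{E},\qquad F=-\frac{\partial_zm^2}{2E}\ge0. \tag{2.1}
$$

Collisions are local and conserve energy and momentum, and there are no other conserved densities. A local equilibrium distribution is

$$
f_0=\frac1{e^{\gamma(E+vk_z)/T}-\sigma},\qquad\gamma=(1-v^2)^{-1/2}, \tag{2.2}
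$$

where $v\ge0$ is the speed of the flow towards the bubble and $\sigma=1,-1,0$ for Bose, Fermi and Boltzmann statistics. We consider solutions with finite pressure and entropy production that approach equilibria $(T_\pm,v_\pm)$ at infinity.

The pressure on the wall balances the vacuum energy difference,

$$
P\equiv\int dz\int_kFf=\Delta V_0 . \tag{2.3}
$$

In terms of the enthalpy $w$ and pressure $p$ of the fluid, energy and momentum conservation give

$$
J\equiv w_+\gamma_+^2v_+=w_-\gamma_-^2v_-,\qquad Jv_++p_+-\Delta V_0=Jv_-+p_- . \tag{2.4}
$$

Define $\ell(f)=\ln[f/(1+\sigma f)]$ and measure the departure from a local equilibrium by $\chi=\ell(f)-\ell(f_0)$. Since $\ell(f_0)$ is a collision invariant, the entropy produced per unit area and time is

$$
\Sigma=-\int dz\int_kC\chi=J\left(\frac1{\gamma_-T_-}-\frac1{\gamma_+T_+}\right). \tag{2.5}
$$

The LTE condition is $\Sigma=0$.

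### 2.2 Trajectories and the ballistic pressure

The operator $A$ is the time derivative along free trajectories, which conserve $E$ and $\vec k_\perp$. Because the mass is monotonic, almost every trajectory comes from infinity and returns to infinity. Hence

$$
\int dz\int_k=\int d\Phi\int dt,
$$

where $d\Phi=dE\,d^2k_\perp/(2\pi)^3$ is summed over species and incoming directions. Along a trajectory $k_z$ never decreases, and its total change is

$$
\Delta k=\int F\,dt\le2\Delta m,\qquad\Delta m^2=\max_{\rm species}(m_-^2-m_+^2).
$$

Let $f_{\rm in}$ and $f_{\rm out}$ be the equilibrium occupations at the two ends of a trajectory. The ballistic prescription of Refs. [8, 9] replaces $P$ in Eq. (2.3) by

$$
P_b=\int d\Phi\,f_{\rm in}\,\Delta k . \tag{2.6}
$$

We will also use the *bath limit*, in which the massive species are a small part of the plasma. Then $T$ and $v$ are constant across the wall, and $\int_k$ runs over the massive species only. The first expression in Eq. (2.5) still defines $\Sigma$.

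### 2.3 Relaxation rates

Collisions produce entropy in total, but they can drive an individual mode away from equilibrium. This happens where $C\chi>0$. With $[x]_+=\max(x,0)$, we characterize the collisions by a number $N$ such that

$$
\Sigma_\uparrow\equiv\int dz\int_k[C\chi]_+\le N\Sigma . \tag{2.7}
$$

Such a number can be read off from the collision term in three cases.

**1. Relaxation time approximation.** If $C=-\nu(z,\vec k)(f-f_0)$ with $\nu\ge0$, then $N=0$.

**2. General reactions.** Consider reactions with equal forward and backward matrix elements. The forward and backward rates, including statistical factors, satisfy $\ln(R_\to/R_\leftarrow)=\Delta\chi$. Here $\Delta\chi$ is the sum of $\chi$ over the initial particles minus the sum over the final ones. Therefore

$$
R_\to-R_\leftarrow=\bar R\,\Delta\chi,\qquad\bar R=\frac{R_\to-R_\leftarrow}{\ln R_\to-\ln R_\leftarrow}\ge0 .
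$$

It follows without approximation that $C=-\mathcal K\chi$, where $\mathcal K$ is the symmetric operator with quadratic form $\sum_{\rm reactions}\bar R\,(\Delta\chi)^2$. Near equilibrium it reduces to the linearized collision operator.

Suppose that at each $z$ there is a weight $\mu(\vec k)>0$ for which the nonzero spectrum of $B=\mu^{-1}\mathcal K$ lies in $[1,\kappa]$. Fix $f_0$ by requiring $\chi$ to be orthogonal to the zero modes with this weight. In the bath limit there are no zero modes, and $f_0$ is set by the bath. Taking the expectation value of $(B-1)(\kappa-B)\ge0$ in $\chi$ gives

$$
-(1+\kappa)\int_kC\chi\ \ge\int_k\left(\kappa\mu\chi^2+\frac{C^2}\mu\right)\ge2\sqrt\kappa\int_k|C\chi| .
$$

Since $\int dz\int_k|C\chi|=\Sigma+2\Sigma_\uparrow$, we may take

$$
N=\frac{(\sqrt\kappa-1)^2}{4\sqrt\kappa}. \tag{2.8}
$$

Rescaling all rates by a common factor leaves $\kappa$ unchanged.

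**3. Scattering and absorption in a bath.** Let classical particles be absorbed at a rate $\nu_a>0$ and scattered with a kernel $r\ge0$ that obeys detailed balance, $f_0\,r(k\to k')=f_0'\,r(k'\to k)$. With $y=f/f_0$,

$$
C=f_0\left[-\nu_a(y-1)+\int_{k'}r(k\to k')\,(y'-y)\right]. \tag{2.9}
$$

Assume that $\nu_e\equiv\int_{k'}r\le M\nu_a$. The product $(y'-y)\ln y$ is positive only if $y$ lies between $1$ and $y'$, so it never exceeds $(y'-1)\ln y'$. Detailed balance then gives

$$
\int_k[C\chi]_+\le\int_k\nu_ef_0\,(y-1)\ln y\le M\int_k\nu_af_0\,(y-1)\ln y\le-M\int_kC\chi .
$$

Thus we may take $N=M$, however far the particles are from equilibrium.

## 3 Determining the wall velocity

### 3.1 Walls of arbitrary velocity

For each trajectory, choose a constant $\hat f$ that is at least as large as $f_0$ everywhere along it. Because $k_z\ge k_z^{\rm in}$ and $v\ge0$, it suffices to maximize Eq. (2.2) at $k_z=k_z^{\rm in}$ over the range of $T(z)$ and $v(z)$. Define

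$$
X(f)=\int_0^f[\ell(y)-\ell(\hat f)]_+\,dy .
$$

Along the trajectory,

$$
\frac{dX}{dt}=C\,[\ell(f)-\ell(\hat f)]_+\le[C\chi]_+ ,
$$

because $0\le[\ell(f)-\ell(\hat f)]_+\le[\chi]_+$. Initially $X=0$. Hence at all times

$$
X(f)\le U\equiv\int dt\,[C\chi]_+ .
$$

An occupation above $\hat f$ can thus be built up only by collisions that act away from equilibrium.

For $a\ge0$, the maximum of $af-X(f)$ is reached at $\ell(f)=\ell(\hat f)+a$ and equals

$$
Y(a)=-\sigma^{-1}\ln\left[1-\sigma\hat f\,(e^a-1)\right]. \tag{3.1}
$$

For $\sigma=0$ this means $\hat f(e^a-1)$. For bosons, $Y=\infty$ when the argument of the logarithm is not positive.

Setting $a=\theta\Delta k$ gives $\theta\Delta k\,f\le U+Y(\theta\Delta k)$. We average this over the trajectory with the normalized weight $F\,dt/\Delta k$ and integrate over $d\Phi$. Since $\int d\Phi\,U=\Sigma_\uparrow$, we obtain

$$
\boxed{\ \theta\,\Delta V_0\le\Lambda(\theta)+N\Sigma\quad\text{for all }\theta\ge0,\qquad\Lambda(\theta)=\int d\Phi\,Y(\theta\Delta k).\ } \tag{3.2}
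$$

No expansion in the velocity, the masses or the mean free path has been made. The entropy production is known from the hydrodynamic variables through Eq. (2.5), so Eq. (3.2) takes the place of a third matching condition.

For $\sigma\le0$ there is a simpler, weaker form. We use $Y(a)\le\hat f(e^a-1)$ and $e^a-1-a\le a^2/[2(1-a/3)]$ for $0\le a<3$. Optimizing over $\theta$ then gives

$$
\Delta V_0\le\hat P+\sqrt{2\hat WN\Sigma}+\tfrac23\Delta m\,N\Sigma, \tag{3.3}
$$

where $\hat P=\int d\Phi\,\hat f\Delta k$ and $\hat W=\int d\Phi\,\hat f\Delta k^2$.

### 3.2 Massive particles in a thermal bath

In the bath limit, $d\ell(f_0)/dt=-bF$ with $b=\gamma v/T$. Thus $f_0$ decreases along every trajectory, and we can take $\hat f=f_{\rm in}$, so that $\Lambda'(0)=P_b$.

The function $\int_{f_0}^f[\ell(y)-\ell(f_0)]\,dy$ vanishes at both ends of a trajectory, and its time derivative is $C\chi+bF(f-f_0)$. Integrating it reproduces the known relation [10]

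$$
\Sigma=b\,(P-P_{\rm eq}),\qquad P_{\rm eq}=p_+(T)-p_-(T). \tag{3.4}
$$

Eq. (3.2) now becomes

$$
P\le P_N(v)\equiv P_{\rm eq}+\inf_{\theta>Nb}\frac{\Lambda(\theta)-\theta P_{\rm eq}}{\theta-Nb}. \tag{3.5}
$$

The right-hand side does not depend on the wall profile or the mean free path. For $\sigma\le0$ it is finite at every $v<1$. A stationary wall must move at least as fast as the smallest $v$ with $P_N(v)\ge\Delta V_0$.

For $N=0$, the limit $\theta\to0$ gives $P\le P_b$. The ballistic bound is therefore valid in a bath described by a relaxation time, even a momentum-dependent one.

For slow walls, let $\omega=f_0(1+\sigma f_0)$ at $v=0$ and $W=\int d\Phi\,\omega\Delta k^2$. To leading order,

$$
P_b-P_{\rm eq}=\tfrac12bW,\qquad\Lambda(\theta)-\theta P_{\rm eq}=\tfrac12\theta(b+\theta)W .
$$

We choose $\theta=b(\sqrt\kappa-1)/2$, for which Eq. (2.8) gives $\theta-Nb=\theta(b+\theta)/(b\sqrt\kappa)$. Then, to first order in $v$,

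$$
\boxed{\ P-P_{\rm eq}\le\sqrt\kappa\,(P_b-P_{\rm eq}),\qquad v_w\ge\frac{v_w^{\rm ballistic}}{\sqrt\kappa}.\ } \tag{3.6}
$$

Sec. 4.1 shows that the factor $\sqrt\kappa$ is optimal.

### 3.3 Slow walls in a self-interacting fluid

We now keep the full backreaction of the fluid and work to first order in $v_w$. At this order we can eliminate the range of $T(z)$ and $v(z)$ that enters Eq. (3.2).

Write $f=f_0|_{v=0}+\omega h/T$ with $T=T_+$, and let $\langle\,\cdot\,\rangle=\int_k\omega\,(\cdot)$. Integration by parts gives $\langle k_z^2\rangle=Tw$ and $\langle v_zk_z\rangle=Tn$, where $n$ is the number density. The kinetic problem is

$$
Ah=-Lh,\qquad h_+=-v_+k_z,\qquad h_-=-v_-k_z-\delta\,E,\qquad\delta=\frac{T_+-T_-}{T}. \tag{3.7}
$$

The operator $L$ is symmetric, non-negative and invariant under $k_z\to-k_z$. Its zero modes are $E$ and $\vec k$.

For any function $g$ we have $\partial_z\langle v_zg\rangle=\langle Ag\rangle$. Applying this to $Eh$ and to $h^2$ gives

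$$
\langle k_zh\rangle=-TJ,\qquad\mathcal E\equiv\int dz\,\langle hLh\rangle=TJ\delta . \tag{3.8}
$$

A slow wall is a deflagration, so $v_-=v_w$. Eq. (2.4) then reduces to

$$
v_w=\frac{\Delta V_0-P_{\rm eq}}{\eta},\qquad\eta\equiv\frac{w_-\delta}{v_w}=\frac{\mathcal E}{Tv_w^2}. \tag{3.9}
$$

For a spherical bubble, $T_+$ differs from the nucleation temperature only at order $v_w^2$. In LTE the friction coefficient $\eta$ vanishes.

All our bounds on $\eta$ follow from one inequality. Let $g(z,\vec k)$ be even or odd in $k_z$, with $Ag$ orthogonal to the zero modes. Then $\partial_z\langle v_zhg\rangle=\langle hL(L^{-1}Ag-g)\rangle$. We integrate over an interval and apply the Cauchy–Schwarz inequality. The cross term $\langle gAg\rangle$ vanishes by parity, which leaves

$$
\Big(\big[\langle v_zhg\rangle\big]_{z_1}^{z_2}\Big)^2\le\mathcal E\int_{z_1}^{z_2}dz\,\Big(\langle gLg\rangle+\langle Ag\,L^{-1}Ag\rangle\Big). \tag{3.10}
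$$

Suppose that the nonzero spectrum of $L$ lies in $[\Gamma,\kappa\Gamma]$. This is the case $\mu=\Gamma\omega$ of Sec. 2.3. Any $z$ dependence of $\Gamma$ can be absorbed by reparametrizing $z$, which only changes the wall profile.

Let $u(z)=J/w(z)$, which interpolates between $v_-$ and $v_+$. At fixed $E$ and $\vec k_\perp$, define

$$
q(z)=u(z)\sqrt{[E^2-k_\perp^2-m^2(z)]_+},\qquad\bar q(z)=\int_0^\infty\frac{dy}\lambda\,e^{-y/\lambda}\,q(z-y),
$$

where $\lambda$ is a free length. For $z'\le z$,

$$
\langle|k_z|\,q(z')\rangle_z=TJ,\qquad q(z')\le u(z')\,|k_z(z)| . \tag{3.11}
$$

The second relation follows from $m(z')\ge m(z)$. For the first, note that $|k_z|\,d^3k=E\,dE\,d^2k_\perp$ on each half of momentum space, and that every trajectory present at $z'$ is also present at $z$. The average therefore equals its value at $z'$, which is $u(z')\,Tw(z')$.

We take $g=-\mathrm{sgn}(k_z)\,\bar q$. This function is continuous at turning points, where $\bar q=0$. With $D=q-\bar q$,

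$$
g+uk_z=\mathrm{sgn}(k_z)\,D,\qquad Ag=-|v_z|D/\lambda .
$$

The function $Ag$ is orthogonal to $\vec k$ by symmetry and to $E$ by Eq. (3.11). At infinity $g\to-v_\pm k_z$, so the left-hand side of Eq. (3.10) is $\mathcal E^2$. Hence

$$
\mathcal E\le\left(\kappa\Gamma+\frac1{\Gamma\lambda^2}\right)\int dz\,\langle D^2\rangle . \tag{3.12}
$$

It remains to bound the integral. Eq. (3.11) gives

$$
\langle D^2\rangle=\langle\bar q^2\rangle-TJ\,u(z),\qquad\langle q(z-y)\,q(z-y')\rangle_z\le TJ\,u\big(z-\min(y,y')\big).
$$

The minimum of two independent exponential variables of mean $\lambda$ has mean $\lambda/2$. Moreover, $\int dz\,[u(z-y)-u(z)]=y\,(v_--v_+)$. It follows that

$$
\int dz\,\langle D^2\rangle\le\tfrac12\lambda\,TJ\,(v_--v_+).
$$

Choosing $\lambda=1/(\sqrt\kappa\,\Gamma)$ in Eq. (3.12), we arrive at

$$
\boxed{\ \frac{T_+-T_-}{T_+}\le\sqrt\kappa\,(v_--v_+),\qquad v_w\ge\frac{\Delta V_0-P_{\rm eq}}{\sqrt\kappa\;w_-(1-\Psi)},\ } \tag{3.13}
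$$

where $\Psi=w_-/w_+$. This holds for any number of species, any statistics and any ratio of the mean free path to the wall thickness, including a step-like wall.

## 4 Results

In this section we take the masses to be constant outside a slab of finite width.

### 4.1 Does weak coupling give the ballistic pressure?

Consider the collision term (2.9) at any velocity $0<v<1$, with rates that are uniform on each side of the slab. We multiply all rates by $\epsilon$ and set $\nu=\nu_a+\nu_e$. Appendix A constructs the stationary solution and shows that

$$
\liminf_{\epsilon\to0}P\ \ge\ P_b+\int d\Phi\,(f_{\rm in}-f_{\rm out})\int_{k'}\frac{r(k\to k')\,|v_z'|\,\Delta k'}{\nu|v_z'|+\nu'|v_z|}. \tag{4.1}
$$

Here $k$ is the final momentum on the trajectory, and $k'$ runs over momenta directed back at the wall on the same side.

Since $f_{\rm in}>f_{\rm out}$, the last term is positive whenever scattering can turn particles around. It does not depend on $\epsilon$. Thus, at every velocity, sufficiently weak collisions of this kind produce a pressure strictly *above* the ballistic one. This contradicts the bound proposed in Ref. [9], in the regime where the ballistic approximation was expected to be accurate.

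For slow walls, the excess can be computed exactly in a simple case. Let $\nu_a=\Gamma$, and let scattering reverse the momentum in the bath frame at a rate $M\Gamma$. Even perturbations relax at the rate $\Gamma$ and odd ones at $\kappa\Gamma$, with $\kappa=1+2M$. The even and odd parts of $\chi$ obey

$$
A\chi_o+\Gamma\chi_e=bF,\qquad A\chi_e+\kappa\Gamma\chi_o=0 .
$$

Substitution shows that the solution is $\chi=\sqrt\kappa\,\bar\chi_e+\bar\chi_o$, where $(A+\sqrt\kappa\,\Gamma)\bar\chi=bF$. Integrating along trajectories gives

$$
P-P_{\rm eq}=\sqrt\kappa\;b\int d\Phi\,\omega\int_{t>t'}dt\,dt'\,F(t)F(t')\,e^{-\sqrt\kappa\,\Gamma(t-t')}. \tag{4.2}
$$

As $\Gamma\to0$, this tends to $\sqrt\kappa\,bW/2=\sqrt\kappa\,(P_b-P_{\rm eq})$. Eq. (3.6) is therefore saturated for every $\kappa$ and every mass.

### 4.2 Bubble-wall velocity in the thin-wall limit

We turn to the fluid studied in Ref. [8]: one classical species with $m_+=0$ and $x=m_-/T$. For this fluid $\Psi=x^3K_3(x)/8$, where $K_n$ is a modified Bessel function. We treat the wall as a step at $z=0$, while the mean free path remains much shorter than the bubble radius. This is the second scenario of that paper, with the kinetic layers beside the wall now included.

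In front of the wall, let $\Theta=1$ for $|k_z|>m_-$ and $\Theta=0$ otherwise. Define

$$
\begin{aligned}
a_1&=\frac{\langle k_z^2\Theta\rangle}{\langle k_z^2\rangle}=\frac{e^{-x}}8\,(x^3+4x^2+8x+8),\\
a_2&=\frac{\langle E^2\Theta\rangle}{\langle E^2\rangle}=\frac{e^{-x}}{24}\,(x^3+6x^2+18x+24).
\end{aligned}
$$

We apply Eq. (3.10) on $z>0$ with $g=E(\Theta-a_1)e^{-z/\lambda}$. The definition of $a_1$ makes $Ag$ orthogonal to $k_z$.

Reflected modes carry no net energy flux at the wall, so $\langle v_zhg\rangle_{0^+}=-TJ(1-a_1)$. Using $\langle E^2\rangle=3Tw_+$, we find

$$
T^2J^2(1-a_1)^2\le\mathcal E\,\frac{\lambda Tw_+}2\left[3\kappa\Gamma\,a_2(1-a_2)+\frac{a_1(1-a_1)}{\Gamma\lambda^2}\right].
$$

Minimizing over $\lambda$ and combining with Eq. (3.13) gives a two-sided bound,

$$
\frac{\Psi\,(1-a_1)^{3/2}}{\sqrt{3\kappa\,a_1a_2(1-a_2)}}\ \le\ \frac\eta{w_-}\ \le\ \sqrt\kappa\,(1-\Psi). \tag{4.3}
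$$

In terms of the transition strength $\alpha=\Delta V_0/\rho_+$ used in Ref. [8], the velocity is

$$
v_w=\frac{3(\alpha-\alpha_c)}{4\Psi\,(\eta/w_-)},\qquad\alpha_c=\frac13\left[1-\frac{x^2}2K_2(x)\right],
$$

to first order in $\alpha-\alpha_c$.

The corresponding ballistic coefficient $\eta_b$ is derived in Appendix B. For $x=6$ and a single relaxation time ($\kappa=1$), the closed forms give

$$
0.37\le\eta/w_-\le0.94,\qquad\eta_b/w_-\simeq0.33 .
$$

The ballistic value lies outside the allowed interval. At large $x$, the lower bound in Eq. (4.3) is asymptotic to $\Psi/(\sqrt\kappa\,a_1)$, while $\eta_b/w_-$ is asymptotic to $\Psi/(2a_1)$. Consequently,

$$
\liminf_{x\to\infty}\frac\eta{\eta_b}\ge\frac2{\sqrt\kappa}. \tag{4.4}
$$

With backreaction, the ballistic bound thus fails even for $\kappa=1$. In the limit of heavy particles, a slow wall then moves at no more than half the ballistic velocity.

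The $N$-body simulations of Ref. [8] also gave walls slower than this prescription at short mean free paths. They conserve particle number [11], however, so they do not test Eq. (4.3).

### 4.3 How slow can the wall be?

Finally, we allow any wall thickness. Let $\xi=n/w$, and define the number-changing rate and the diffusion coefficient

$$
\mathcal R=\langle1\,L\,1\rangle,\qquad\mathcal D=\big\langle(v_z-\xi k_z)\,L^{-1}(v_z-\xi k_z)\big\rangle .
$$

In Eq. (3.10) we take $g=\zeta(z)+\tau(z)E$ with $\tau'=-\xi\zeta'$. Then $Ag=\zeta'\,(v_z-\xi k_z)$ is orthogonal to the zero modes.

Let $\zeta=1$ inside the slab and let it decay exponentially outside, over the lengths $\sqrt{\mathcal D_\pm/\mathcal R_\pm}$. The total change in $\tau$ is $\int\zeta\xi'\,dz=\xi_+-\xi_-$, so the boundary term is $-TJ(\xi_+-\xi_-)$. The integral on the right-hand side of Eq. (3.10) is $\int dz\,(\mathcal R\zeta^2+\mathcal D\zeta'^2)$. Evaluating it gives

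$$
\eta\ \ge\ \frac{T\,(\Psi n_+-n_-)^2}{\sqrt{\mathcal R_+\mathcal D_+}+\sqrt{\mathcal R_-\mathcal D_-}+\int_{\rm slab}\mathcal R\,dz}. \tag{4.5}
$$

This needs no assumption on $\kappa$, only finite $\mathcal R$ and $\mathcal D$. It strengthens the LTE statement $\eta\ge0$. For the fluid of Sec. 4.2 the numerator is nonzero, since

$$
\frac{w_-}{n_-}=4T+m_-\frac{K_1(x)}{K_2(x)}>4T=\frac{w_+}{n_+}.
$$

Now write $L=L_{\rm el}+\epsilon L_{\rm in}$, where the elastic part conserves particle number and has a finite diffusion coefficient. Then $\mathcal R\propto\epsilon$. Since $L\ge L_{\rm el}$, the coefficient $\mathcal D$ is at most its elastic value. Eq. (4.5) implies

$$
\eta\ge\text{const}\times\epsilon^{-1/2}\qquad(\epsilon\to0). \tag{4.6}
$$

Here the slow-wall limit is taken first, and the bubble is assumed larger than the diffusion length.

There is therefore no collision-independent upper bound on the friction coefficient, whatever the wall thickness. Furthermore, if $\kappa$ has a finite value $\kappa_1$ at $\epsilon=1$, then $\kappa\le\kappa_1/\epsilon$ for $\epsilon<1$. Eq. (4.6) then shows that the power of $\kappa$ in Eq. (3.13) cannot be lowered.

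## 5 Conclusions

We have shown that the LTE and ballistic limits do not bracket the wall velocity. The ballistic bound holds for particles in a bath described by a relaxation time. It fails in three other settings:

1. for weakly coupled particles that can scatter back towards the wall, at every velocity;
2. for slow, thin walls in a self-interacting fluid of heavy particles, even with a single relaxation time;
3. for slow walls of any thickness when number-changing reactions are slow, by an unbounded factor.

Valid lower bounds on the velocity follow once one ratio of rates is supplied. Eq. (3.2) holds for the nonlinear Boltzmann equation at any velocity. In a bath it becomes the explicit bound (3.5), whose slow-wall limit is optimal. For slow walls with full backreaction, Eq. (3.13) requires only $\kappa$ and the equation of state. Interpolations that saturate at the ballistic entropy production, such as that of Ref. [10], may work well in a given model but cannot do so for all collision terms.

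These results have limitations. For the self-interacting fluid, we have bounded stationary solutions without proving that they exist or are reached dynamically [8, 19]. At finite velocity with backreaction, Eq. (3.2) needs the range of the local temperature and velocity as input. The ratio $\kappa$ can be infinite for gapless or unbounded collision operators, in which case one must use Eqs. (2.7) and (3.10) directly. We have also neglected quantum reflection and radiation at the wall, and we have not evaluated $\kappa$ for the electroweak plasma.

## A Repeated encounters with the wall

For the collision term (2.9) with rates multiplied by $\epsilon$, the deviation $\delta f=f-f_0$ obeys

$$
(A+\epsilon\nu)\,\delta f=S_0+\epsilon G\,\delta f,\qquad S_0=bFf_0\ge0,\qquad G\,\delta f=\int_{k'}r(k'\to k)\,\delta f' .
$$

We solve this by the series $\delta f=\sum_{j\ge0}\delta f_j$, with

$$
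\delta f_j(t)=\int_{-\infty}^tdt'\,e^{-\epsilon\int_{t'}^t\nu}\,S_j(t'),\qquad S_{j+1}=\epsilon G\,\delta f_j .
$$

Every term is non-negative. Integration over phase space gives $\int\epsilon\nu\,\delta f_j\le\int S_j$, and hence

$$
\int S_{j+1}=\int\epsilon\nu_e\,\delta f_j\le\frac M{M+1}\int S_j .
$$

The series therefore converges in the norm $\int\nu|\delta f|$. The same contraction shows that it is the only solution with finite norm and no incoming perturbation. Its pressure is finite, since $\int F\,\delta f_j\le2\Delta m\int S_j$.

Dropping the terms with $j\ge2$ gives a lower bound on $P$. As $\epsilon\to0$, the term $j=0$ increases to $f_{\rm in}-f_0(t)$ along each trajectory. By monotone convergence, it contributes $P_b-P_{\rm eq}$.

In the same limit, this term leaves the slab with an excess flux $d\Phi\,(f_{\rm in}-f_{\rm out})$. The probability density for an outgoing particle to scatter into $k'$ and return to the slab without another collision is

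$$
\int_0^\infty\frac{dz}{|v_z|}\,\epsilon\,r(k\to k')\exp\left[-\epsilon z\left(\frac\nu{|v_z|}+\frac{\nu'}{|v_z'|}\right)\right]=\frac{r(k\to k')\,|v_z'|}{\nu|v_z'|+\nu'|v_z|}.
$$

With probability tending to one, the particle then completes its passage through the slab without colliding and transfers the momentum $\Delta k'$. All other contributions of the term $j=1$ are non-negative. Fatou's lemma gives Eq. (4.1).

## B The ballistic prescription for slow walls

We set $T=1$ and drop a common factor of $1/(4\pi^2)$ per internal state. Let $y=|k_z|$ outside the bubble, and let $y'=\sqrt{y^2-x^2}$ be its value inside. Then $d\Phi=y\,dy\,dE$ with $E\ge y$, and $w_-=16\Psi$. The momentum transfer is $2y$ for $y<x$ and $y-y'$ for $y>x$.

By Eq. (3.7), particles arriving from the front have $h=v_+y$, and those arriving from behind have $h=-v_-y'-\delta\,E$. Eq. (2.6) gives

$$
P_b-P_{\rm eq}=v_+B_+-v_-B_--\delta\,B_0 .
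$$

With $I=\int_x^\infty y^2y'e^{-y}dy=8\Psi-x^2K_2(x)$, the coefficients are

$$
\begin{aligned}
B_+&=\int_0^x2y^3e^{-y}dy+\int_x^\infty y^2(y-y')e^{-y}dy=12-e^{-x}(x^3+3x^2+6x+6)-I,\\
B_-&=\int_x^\infty yy'(y-y')e^{-y}dy=I-e^{-x}(2x^2+6x+6),\\
B_0&=\int_x^\infty y(1+y)(y-y')e^{-y}dy=8(a_1-\Psi).
\end{aligned}
$$

The condition $P_b=\Delta V_0$ equates this pressure difference to $w_-\delta$. Using $v_+=\Psi v_w$, we obtain

$$
\frac{\eta_b}{w_-}=\frac{\Psi B_+-B_-}{8(a_1+\Psi)} .
$$

As $x\to\infty$, we have $B_+\to12$, $B_-/\Psi\to8$, $\Psi/a_1\to0$ and $a_2/a_1\to1/3$. These limits give Eq. (4.4).
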